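\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\m}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ha}{\mathcal A}
\newcommand{\ov}{\overline}
\newcommand{\s}{\hfill$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Monic representations by lifting]
{Monic monomial representations:\\ Gorenstein-projective modules by lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m:=A\otimes_k kQ/I$, where $A$ is a finite-dimensional algebra, $Q$ is a finite acyclic quiver, and $I$ is a monomial ideal. X.-H.~Luo and P.~Zhang identified the Gorenstein-projective $\m$-modules with the monic modules satisfying a condition (G). We give a short proof of their theorem from the definitions. To embed a monic module satisfying (G) into a projective module, we choose an embedding modulo the arrows and lift it. By Nakayama's lemma any lift is injective and has a monic cokernel, and repeating the step produces a complete resolution.
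\end{abstract}

\maketitle

\section{\bf Introduction and preliminaries}

\subsection{} Modules over $\m:=A\otimes_k kQ/I$ are representations of the bound quiver $(Q,I)$ by $A$-modules. One would therefore like to recognize the Gorenstein-projective $\m$-modules (M.~Auslander and M.~Bridger \cite{AB}; E.~E.~Enochs and O.~M.~G.~Jenda \cite{EJ}) from their branches and structural maps. For acyclic $Q$ this was achieved by X.-H.~Luo and P.~Zhang by means of {\it monic representations}, first for $I=0$ (\cite{LZ1}), and then for all monomial ideals (\cite[Thm.~4.1]{LZ2}). The purpose of this note is to give a simpler proof of the latter result, which is Theorem \ref{mainthm} below.

\subsection{} Put $B:=kQ/I$. Several approaches to the theorem are known. The original proof deletes one vertex at a time. It rests on a description of Gorenstein-projective modules over triangular matrix algebras (\cite[Thm.~1.4]{Z}), and on a detailed study of the kernels and images of paths.

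\vskip5pt

The later approaches are homological, and they reach the combinatorial statement through the description of monic modules by vanishing of Tor, due to P.~Zhang and B.-L.~Xiong (\cite[Thm.~2.6]{ZX}). D.~Shen \cite[Prop.~1.2]{S} treats all $B$ of finite global dimension, using Miyashita's tilting theory. W.~Hu, X.-H.~Luo, B.-L.~Xiong and G.~Zhou \cite[Thm.~4.5]{HLXZ} obtain this generality independently, in their study of a Frobenius category of monic modules. S.~Kvamme \cite{K} extends it to functor categories, using Nakayama functors relative to an adjunction. The sufficiency can also be assembled from three results:
\begin{itemize}
\item[(a)] a monic module satisfying (G) is filtered by modules $G\otimes_k P$, with ${}_AG$ Gorenstein-projective and ${}_BP$ projective (\cite[Thm.~4.1]{ZX});
\item[(b)] such modules $G\otimes_k P$ are Gorenstein-projective (\cite[Prop.~2.6]{HLXZ});
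\item[(c)] Gorenstein-projective modules are closed under extensions (\cite{H}).
\end{itemize}

\subsection{} The usual proof of (c) alone consists of extending a map by the vanishing of an $\Ext^1$, and iterating. The point of this note is that one argument of this kind, applied directly to reduction modulo the arrows, replaces all of (a), (b) and (c). This is Claim 2 in Section 3. We also replace the Tor description of monic modules by a direct use of Nakayama's lemma (Lemma \ref{monic}). The resulting proof needs no triangular matrix algebra, no tilting theory, no Nakayama functor, no filtration of the given module, and no closure property of Gorenstein-projective modules. None of the results quoted above is used.

\vskip5pt

What we offer is the proof, not a new statement, and its other ingredients have precedents. The statement of Lemma \ref{monic} follows from \cite[Thm.~2.6]{ZX} and \cite[Lemma 3.2]{HLXZ}. The computation of Ext in Claim 1 occurs in the proof of \cite[Thm.~2.6]{ZX} and in \cite[\S 3.2]{LZhu}. For the necessity we apply a functor to a complete resolution, as in \cite[Lemma 3.3]{S} and \cite[\S 2.3]{HLXZ}. Lifting from a residue field to a commutative Artin local ring is a familiar technique in the deformation theory of modules (cf.\ \cite{BGV} for Gorenstein-projective modules); here $B$ takes the place of that ring.

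\subsection{} We follow the notation of \cite{LZ2}. Fix a field $k$, a finite-dimensional $k$-algebra $A$, a finite acyclic quiver $Q=(Q_0,Q_1,s,e)$, and an ideal $I$ of $kQ$ generated by monomial relations, i.e., by paths of length at least $2$. Put $B:=kQ/I$ and $\m:=A\otimes B$, where $\otimes:=\otimes_k$, and put $D:=\Hom_k(-,k)$. Modules are finite-dimensional, and are left modules unless stated otherwise. Paths are composed from right to left, and a path outside $I$ is called {\it non-zero}. The non-zero paths form a basis of $B$. For $i\in Q_0$ and $\alpha\in Q_1$ put
\begin{align*}
\ha(\to i)&:=\{\beta\in Q_1\mid e(\beta)=i\},\\
K_\alpha&:=\{q\mid q \mbox{ is a non-zero path of length}\ge 1,\ e(q)=s(\alpha),\ \alpha q\in I\}.
\end{align*}
The radical $J$ of $B$ is the ideal generated by the arrows. Let $e_i$ be the trivial path at $i$, $P(i):=Be_i$, and $S(i):=Be_i/Je_i$. Since $Q$ is acyclic, ${\rm gl.dim}\,B<\infty$.

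\subsection{} A $\m$-module $X$ is a vector space with commuting actions of $A$ and $B$. As a representation of $(Q,I)$ over $A$, it has branches $X_i:=e_iX$, and $X_p:X_{s(p)}\to X_{e(p)}$ is multiplication by the path $p$. Thus $\Ima X_p=pX$. We write $X\mapsto\ov X:=X/JX$ for {\it reduction modulo the arrows}. This is a right exact functor, both on $\m$-modules and on $B$-modules, and the branches of $\ov X$ are
$$\ov X_i=X_i\Big/\sum_{\alpha\in\ha(\to i)}\Ima X_\alpha .$$
Since $DS(i)\cong e_iB/e_iJ$, there are natural isomorphisms of $A$-modules
\begin{equation}\label{branches}
e_iB\otimes_BX\cong X_i,\qquad DS(i)\otimes_BX\cong\ov X_i .
\end{equation}
For any right $B$-module $V$, the functor $V\otimes_B-$ takes projective $\m$-modules to projective $A$-modules, because $V\otimes_B\m\cong A\otimes V$. As $\Hom_k(V,A)\cong A\otimes DV$, the tensor-Hom adjunction reads
\begin{equation}\label{adj}
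\Hom_A(V\otimes_BX,\,A)\cong\Hom_\m(X,\,A\otimes DV),
\end{equation}
naturally in $X$. Note also that projective $\m$-modules are projective over $B$.

\subsection{} Let $R$ be a finite-dimensional algebra. An exact complex $(P^\bullet,d^\bullet)$ of projective $R$-modules is {\it a complete resolution} if it stays exact under $\Hom_R(-,R)$. The modules isomorphic to $\Ker d^0$ for such a complex are called {\it Gorenstein-projective}. If $M$ is one of them, the left half of the complex shows that $\Ext^m_R(M,R)=0$ for $m\ge1$, and the right half shows that $M$ embeds into a projective module with Gorenstein-projective cokernel. We need nothing else about these modules.

\section{\bf Monic representations and projectivity}

\begin{defn}\label{maindef} {\rm(\cite[Def.~2.1]{LZ2})} \ A $\m$-module $X$ is called monic if

\vskip5pt

${\rm(m1)}$ \ the sum $\sum_{\alpha\in\ha(\to i)}\Ima X_\alpha$ is direct at every vertex $i$; and

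\vskip5pt

${\rm(m2)}$ \ $\Ker X_\alpha=\sum_{q\in K_\alpha}\Ima X_q$ for every arrow $\alpha$.
\end{defn}

Empty sums are zero. Neither condition involves the action of $A$, so both make sense for $B$-modules.

\begin{lem}\label{monic} A $\m$-module $X$ is monic if and only if it is projective over $B$.
\end{lem}

\noindent{\bf Proof.} The module ${}_BB$ satisfies (m1), since $\alpha B$ is spanned by the non-zero paths with last arrow $\alpha$. It satisfies (m2), since among the non-zero paths ending at $s(\alpha)$, multiplication by $\alpha$ kills those in $K_\alpha$ and takes the others to distinct non-zero paths. Both conditions pass to direct sums and direct summands, so they hold for all projective $B$-modules.

\vskip5pt

Conversely, let $X$ be monic, and let $\pi:P\to X$ be a projective cover over $B$, with kernel $N\subseteq JP$. Any $y\in e_iN$ can be written as $y=\sum_{\alpha\in\ha(\to i)}\alpha y_\alpha$ with $y_\alpha\in e_{s(\alpha)}P$. From $\pi(y)=0$ and (m1) we get $\alpha\pi(y_\alpha)=0$ for each $\alpha$. By (m2) and the surjectivity of $\pi$, there is $z_\alpha\in\sum_{q\in K_\alpha}qP$ with $\pi(z_\alpha)=\pi(y_\alpha)$. Since $\alpha z_\alpha=0$, we have
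$$y=\sum_{\alpha\in\ha(\to i)}\alpha(y_\alpha-z_\alpha)\in JN.$$
Thus $N=JN$, and $N=0$ by Nakayama's lemma. \s

\section{\bf Main result}

\begin{thm}\label{mainthm} {\rm(Luo and Zhang \cite[Thm.~4.1]{LZ2})} \ The Gorenstein-projective $\m$-modules are precisely the monic $\m$-modules $X$ with the property

\vskip5pt

${\rm(G)}$ \ the $A$-modules $X_i$ and $\ov X_i=X_i/\sum_{\alpha\in\ha(\to i)}\Ima X_\alpha$ are Gorenstein-projective for all $i\in Q_0$.
\end{thm}

\subsection{} We first recall a standard consequence of Nakayama's lemma.

\begin{lem}\label{split} Let $f:X\to P$ be a $B$-map with $P$ projective. If $\ov f:\ov X\to\ov P$ is injective, then $f$ is a split monomorphism.
\end{lem}

\noindent{\bf Proof.} As $\ov P$ is semisimple, $\ov f$ has a left inverse. As $P$ is projective, this left inverse is $\ov g$ for some $B$-map $g:P\to X$. Then $gf$ induces the identity of $\ov X$. So $gf$ is surjective by Nakayama's lemma, and hence bijective. \s

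\subsection{\bf Proof of Theorem \ref{mainthm}}

{\it Sufficiency.} Let $\mathcal C$ be the class of $\m$-modules $X$ such that $X$ is projective over $B$ and every $\ov X_i$ is Gorenstein-projective over $A$. By Lemma \ref{monic} it is enough to show that every $X\in\mathcal C$ is Gorenstein-projective.

\vskip5pt

{\bf Claim 1}: \ If $X\in\mathcal C$, then $\Ext^m_\m(X,A\otimes U)=0$ for all $B$-modules $U$ and all $m\ge1$.

\vskip5pt

By induction on the length of $U$ we may assume that $U=S(i)$. Since $X$ is projective over $B$, a $\m$-projective resolution of $X$ splits over $B$. So $DS(i)\otimes_B-$ turns it into an $A$-projective resolution of $\ov X_i$, and \eqref{adj} gives
$$\Ext^m_\m(X,A\otimes S(i))\cong\Ext^m_A(\ov X_i,A)=0.$$

\vskip5pt

{\bf Claim 2}: \ If $X\in\mathcal C$, then there is an exact sequence $0\to X\to P\to X'\to0$ of $\m$-modules with $P$ projective and $X'\in\mathcal C$.

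\vskip5pt

For each $i\in Q_0$ choose an embedding $u_i:\ov X_i\to F_i$ into a projective $A$-module, with Gorenstein-projective cokernel. The projective $\m$-module $P:=\bigoplus_iF_i\otimes P(i)$ has $\ov P_i=F_i$. The arrows act as zero on $\ov X$ and $\ov P$, so the $u_i$ form an injective $\m$-map $u:\ov X\to\ov P$.

The kernel $JP=\bigoplus_iF_i\otimes Je_i$ of $P\to\ov P$ is a direct summand of a finite direct sum of copies of $A\otimes J$, so $\Ext^1_\m(X,JP)=0$ by Claim 1. Hence the composite $X\to\ov X\xrightarrow{u}\ov P$ lifts to a $\m$-map
$$f:X\longrightarrow P\qquad\mbox{with}\qquad \ov f=u.$$
By Lemma \ref{split}, $f$ is a split monomorphism over $B$, so $X':=\cok f$ is projective over $B$. By right exactness $\ov{X'}_i\cong\cok u_i$, which is Gorenstein-projective. Thus $X'\in\mathcal C$, as claimed.

\vskip5pt

Applying Claim 2 repeatedly, we get an exact sequence $0\to X\to P^0\to P^1\to\cdots$ in which every $P^j$ is projective and the image of every map lies in $\mathcal C$. By Claim 1 with $U=B$, both this sequence and a projective resolution $\cdots\to P^{-2}\to P^{-1}\to X\to0$ stay exact under $\Hom_\m(-,\m)$. Splicing them gives a complete resolution with $\Ker d^0\cong X$.

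\vskip10pt

{\it Necessity.} Let $P^\bullet$ be a complete resolution over $\m$ with $X=\Ker d^0$. Over $B$, each $\Ker d^j$ is an $m$-th syzygy of $\Ker d^{j+m}$ for every $m\ge 1$, and so it is projective, as ${\rm gl.dim}\,B<\infty$. Thus $X$ is monic by Lemma \ref{monic}, and $P^\bullet$ splits over $B$.

Consequently, for any right $B$-module $V$, the complex $V\otimes_BP^\bullet$ of projective $A$-modules is exact, and $\Ker(V\otimes_Bd^0)\cong V\otimes_BX$. By \eqref{adj},
$$\Hom_A(V\otimes_BP^\bullet,A)\cong\Hom_\m(P^\bullet,A\otimes DV).$$
Now $\Hom_\m(P^\bullet,A\otimes U)$ is exact for every projective $B$-module $U$ by the definition of a complete resolution. It is then exact for every $B$-module $U$, by induction on ${\rm proj.dim}_BU<\infty$ and the long exact sequence of cohomology. So $V\otimes_BP^\bullet$ is a complete resolution, and $V\otimes_BX$ is Gorenstein-projective. By \eqref{branches}, the choices $V=e_iB$ and $V=DS(i)$ give (G). \s

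\begin{rem}\rm $(1)$ \ The sufficiency used only the part of (G) concerning the $\ov X_i$. So for a monic module the part concerning the $X_i$ follows from it. This is \cite[Lemma 4.6(2)]{LZ2}, obtained here as a consequence rather than as a step.

\vskip5pt

$(2)$ \ Acyclicity of $Q$ served only to make $I$ admissible and ${\rm gl.dim}\,B$ finite, and the latter was used only for the necessity. Thus, for any finite quiver with an admissible monomial ideal, the same proof gives the sufficiency, and it gives the whole theorem if ${\rm gl.dim}\,B<\infty$. This agrees with the homological results of \cite{S} and \cite{HLXZ}.
\end{rem}

\vskip10pt

\noindent{\small Results in papers listed with an arXiv identifier are numbered as in the arXiv version.}

\end{document}
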